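# Inferring broken detailed balance in the presence of kinetic hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartich and Godec showed that hidden transition paths can make the waiting times of an equilibrium system look irreversible. We prove that the same waiting times nevertheless bound the entropy production $\sigma$ of any finite hidden network. First, the artifact cancels around closed loops, which yields a valid replacement for the waiting-time entropy production. Second, round trips between any two sets of states, with frequency $\nu$ and Fano factor $F$, obey $\sigma\ge\nu(2/F-6)$, where both constants are optimal. Either bound can asymptotically recover the entire dissipation while no current is observed. We also answer an open question of Hartich and Godec, and prove that testing waiting times exactly for compatibility with detailed balance is NP-hard.

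---

Ref. [1] presents an equilibrium motor for which the waiting-time estimator of Ref. [2] reports dissipation. The cause is kinetic hysteresis [3]: recording the last-visited observed state does not commute with time reversal. The authors of Ref. [2] responded by restricting their method to coarse-grainings that do commute with it [4]. A recent analysis [5] concludes that the waiting-time term does not encode dissipation, and turns to measured transition-path times to detect hidden cycles. Below we keep the coarse-graining of Ref. [1], assume no access to transition paths, and show how dissipation can still be inferred from waiting times.

*No offset repairs the original estimator.—* Let $X_t$ be a stationary, irreducible Markov-jump process on finitely many states. It has generator $\mathcal L$, rates $k_{xy}$, exit rates $k_x$, stationary law $\pi$ and fluxes $w_{xy}=\pi_xk_{xy}$. We assume that $k_{xy}>0$ implies $k_{yx}>0$. With $k_{\rm B}=1$, the entropy production rate is

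$$\sigma=\sum_{x\ne y}w_{xy}\ln\frac{w_{xy}}{w_{yx}}. \tag{1}$$

The observer knows only the *record*, namely which of several disjoint sets of states ("milestones") was visited last. Departures from a milestone and returns to it are not seen.

If every milestone is a single observed state, as in Ref. [1], the record is a first-order semi-Markov process. We denote its splitting probabilities by $\phi_{ij}$, its normalized waiting-time densities by $\psi_{ij}$, and the frequency of transitions $i\to j$ by $n_{ij}$. The estimator of Ref. [2] is the sum of

$$\dot S_{\rm aff}=\sum_{i\ne j}n_{ij}\ln\frac{n_{ij}}{n_{ji}},\qquad \dot S_{\rm WTD}=\sum_{i,j,l}n_{ij}\phi_{jl}\,D_{\rm KL}[\psi_{jl}|\psi_{ji}]. \tag{2}$$

Its error can be arbitrarily large. Take the equilibrium chain $1\leftrightarrow2\leftrightarrow h\leftrightarrow3$ with $h$ hidden. Let the two rates out of $h$ equal $\epsilon$ and all others equal 1. A step $2\to1$ takes less than unit time with probability at least $(1-e^{-2})/2$, and a step $2\to3$ with probability at most $2\epsilon$. Hence $D_{\rm KL}[\psi_{21}|\psi_{23}]\to\infty$ as $\epsilon\to0$. The law of the state sequence does not depend on $\epsilon$, so the spurious entropy *per recorded transition* diverges.

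*Hysteresis cancels around loops.—* Let the milestones be single states. For an oriented cycle $C=(i_1\to\dots\to i_r\to i_1)$ of observed transitions, let $\bar C$ be its reverse and define the convolution

$$\psi_C=\psi_{i_1i_2}*\dots*\psi_{i_ri_1}.$$

Choose weights $\omega_C\ge0$ such that $\sum_{C\ni(i\to j)}\omega_C\le n_{ij}$ for all $i\neq j$. Our first result is that, for every hidden network,

$$\boxed{\;\sigma\ \ge\ \dot S_{\rm aff}+\dot S_{\rm loop},\qquad \dot S_{\rm loop}\equiv\sum_C\omega_C\,D_{\rm KL}[\psi_C|\psi_{\bar C}].\;} \tag{3}$$

Equation (3) uses the same data as Eq. (2), and the best weights solve a linear program.

To prove it, cut the microscopic trajectory at every visit to an observed state. Each piece $\gamma=(x_0,\dots,x_r)$ has observed end points and a hidden, possibly empty, interior. It occurs with frequency

$$n(\gamma)=\prod_{l=0}^{r-1}w_{x_lx_{l+1}}\Big/\prod_{l=1}^{r-1}\pi_{x_l}k_{x_l}.$$

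The denominator is the same for the reversed piece $\bar\gamma$, and every jump belongs to exactly one piece. Therefore

$$\sigma=\sum_\gamma n(\gamma)\ln\frac{n(\gamma)}{n(\bar\gamma)}.$$

Pieces with $x_0=x_r$ contribute a non-negative amount, as one sees by pairing $\gamma$ with $\bar\gamma$. For $i\ne j$, let $\tau_{ij}$ be the law of the time that a piece from $i$ to $j$ spends in hidden states. Given the piece, this time has the same law for $\gamma$ and $\bar\gamma$. The data-processing inequality thus gives

$$\sigma\ge\dot S_{\rm aff}+\sum_{i\ne j}n_{ij}D_{\rm KL}[\tau_{ij}|\tau_{ji}]. \tag{4}$$

This is a bound of the type derived in Ref. [6], but the times $\tau_{ij}$ are not recorded.

We now eliminate them. Successive holding times in $i$ and pieces starting from $i$ are independent. The first piece that ends elsewhere is therefore independent of the time elapsed before it starts. Thus $\psi_{ij}=g_i*\tau_{ij}$, where the dwell-time law $g_i$ does not depend on $j$ (see also [3,5]). Since $C$ and $\bar C$ visit the same states, $\psi_C$ and $\psi_{\bar C}$ contain the same factors $g_i$. Applying data processing to the sum of the independent dwell and transit times yields

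$$D_{\rm KL}[\psi_C|\psi_{\bar C}]\le\sum_{(i\to j)\in C}D_{\rm KL}[\tau_{ij}|\tau_{ji}].$$

Multiplying by $\omega_C$, summing over $C$ and using Eq. (4) proves Eq. (3).

For the motor of Ref. [1], a loop and its reverse contain the same numbers of $x$ and $y$ steps. We correctly obtain $\dot S_{\rm loop}=0$.

Conversely, $\dot S_{\rm loop}$ can capture all of $\sigma$ at zero current. Take observed states $1,2,3$ and one hidden state $h$, with rates

$$\begin{aligned}&k_{12}=1+\delta,\quad k_{2h}=1+\eta,\quad k_{h1}=\epsilon(1+\eta),\\ &k_{21}=\delta,\quad k_{1h}=\eta,\quad k_{h2}=\epsilon\eta,\\ &k_{13}=k_{31}=k_{23}=k_{32}=b\equiv1+\delta+\frac{\eta^2}{1+2\eta}.\end{aligned}$$

Then $\pi=(1,1,1,1/\epsilon)/Z$ with $Z=3+1/\epsilon$. All six $n_{ij}$ equal $b/Z$, so $\dot S_{\rm aff}=0$, whereas

$$Z\sigma=\ln(1+1/\delta)+2\ln(1+1/\eta).$$

Give $C=(1\to2\to3\to1)$ the weight $b/Z$, and write $k=1+\delta+\eta+b$ for the exit rate of states 1 and 2. Traversals of $C$ and $\bar C$ avoid $h$ with probabilities $r_+=4b(1+\delta)/k^2$ and $r_-=4b\delta/k^2$. As $\epsilon\to0$, these are the limiting probabilities that the loop time is below $\epsilon^{-1/2}$. Data processing for this event, together with $x\ln x\ge-1/e$, gives

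$$\liminf_{\epsilon\to0}Z\dot S_{\rm loop}\ge b\,[\,r_+\ln(1+1/\delta)-1/e\,].$$

Letting next $\delta\to0$ and then $\eta\to0$, we find $\dot S_{\rm loop}/\sigma\to1$.

*A sharp uncertainty relation for round trips.—* Our second result needs neither loops nor a semi-Markov record. Let $A$ and $B$ be any disjoint non-empty sets of states, for instance two groups of milestones. Let $N_t$ count how often the last-visited of the two changes from $A$ to $B$ up to time $t$. Set

$$\nu=\frac{\langle N_t\rangle}{t},\qquad F=\lim_{t\to\infty}\frac{{\rm Var}\,N_t}{\langle N_t\rangle}.$$

Then

$$\boxed{\;\sigma\ \ge\ \nu\Big(\frac2F-6\Big).\;} \tag{5}$$

This is the form of the thermodynamic uncertainty relation, with an allowance of $6k_{\rm B}$ per round trip. If $A$ and $B$ are single states, renewal theory expresses the right-hand side through two moments of the waiting times:

$$\frac1\nu=\langle T_{AB}\rangle+\langle T_{BA}\rangle,\qquad F=\nu^2({\rm Var}\,T_{AB}+{\rm Var}\,T_{BA}).$$

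The proof has four steps and uses the two committors of transition path theory [7]. Let $q_x$ be the probability to reach $B$ before $A$ from $x$. Let $p_x$ be the stationary probability that $B$ was visited more recently than $A$, given $X_t=x$. Both equal 0 on $A$ and 1 on $B$.

(i) We first compute the variance. Let $\xi_t=1$ if $A$ was visited last and $\xi_t=0$ otherwise. For a jump $x\to y$, write $\Delta q=q_y-q_x$ and evaluate $\xi$ just before the jump. The product $\xi_tq(X_t)$ changes by $\xi\Delta q$, minus an additional 1 whenever $N_t$ increases. Up to a bounded term, $N_t$ is therefore the sum of $\xi\Delta q$ over all jumps.

This sum has drift $\xi\mathcal Lq=1_A\mathcal Lq$, because $\mathcal Lq=0$ outside $A\cup B$. Hence $\nu=\sum_{x\in A}\pi_x(\mathcal Lq)_x$, and the equation $\mathcal Lu=\nu-1_A\mathcal Lq$ has a solution $u$. Up to a bounded term, $N_t-\nu t$ is then a martingale with jumps $\xi\Delta q+\Delta u$. With $v=q+u$, its mean quadratic variation gives

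$$\nu F=\sum_{x\ne y}w_{xy}\big[(1-p_x)(\Delta v)^2+p_x(\Delta v-\Delta q)^2\big]. \tag{6}$$

We also need the two sums

$$\sum_y(w_{xy}q_y-w_{yx}q_x),\qquad\sum_y(w_{yx}p_y-w_{xy}p_x). \tag{7}$$

The first equals $\pi_x(\mathcal Lq)_x$. The second vanishes outside $A\cup B$ by stationarity of $(X_t,\xi_t)$, and for $x\in A$ it is the frequency of passages from $B$ that end in $x$. Thus both vanish outside $A\cup B$ and add up to $\nu$ over $A$. By antisymmetry, both add up to $-\nu$ over $B$.

(ii) We next pass to the metric graph, a standard device that makes the chain rule available. Orient each edge as $x\to y$ and identify it with an interval $0\le z\le1$. On this edge set

$$J=w_{xy}-w_{yx},\qquad\alpha=\ln(w_{xy}/w_{yx}),\qquad a=J/\alpha>0,$$

with $a=w_{xy}$ if $\alpha=0$. Extend $p$ into the edge by $p''=\alpha p'$, and extend $g=q,v$ by $g''=-\alpha g'$. Then

$$\begin{aligned}ap'-Jp&=w_{yx}p_y-w_{xy}p_x,\\ aq'+Jq&=w_{xy}q_y-w_{yx}q_x,\\ 2\int_0^1a\,p\,g'^2\,dz&=(w_{xy}p_x+w_{yx}p_y)(g_y-g_x)^2.\end{aligned} \tag{8}$$

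These identities hold for all solutions of the two differential equations. It suffices to check them for $p\in\{1,e^{\alpha z}\}$ and $q,g\in\{1,e^{-\alpha z}\}$, or for linear functions if $\alpha=0$.

From now on, an integral without limits runs over all edges. In particular, $\sigma=\int J^2/a$. Let $f$ be continuous, continuously differentiable on each edge, and equal to constants $f_A$ and $f_B$ on the states of $A$ and $B$. Summation by parts, using stationarity and Eqs. (7) and (8), gives

$$\int Jf'=0,\qquad\int(ap'-Jp)f'=\int(aq'+Jq)f'=\nu(f_B-f_A). \tag{9}$$

The first identity does not require $f$ to be constant on $A$ or $B$.

Write $P=p(1-p)$ and $Q=q(1-q)$. The last line of Eq. (8) turns Eq. (6) into

$$\frac{\nu F}{2}=\int a\big[(1-p)v'^2+p(v'-q')^2\big]=I+K, \tag{10}$$

where $I=\int aPq'^2$ and $K=\int a(v'-pq')^2$. Let $G=\int ap'q'$. Equation (9) with $f=q$, the identity $\int Jv'=0$, and the Cauchy–Schwarz inequality yield

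$$\nu=G+\int J(v'-pq')\le G+\sqrt{\sigma K}. \tag{11}$$

(iii) The central step is the inequality

$$G^2\le6\nu I, \tag{12}$$

which holds arbitrarily far from equilibrium. Let $\Psi(p,q)$ be twice continuously differentiable. Insert $f=\partial_p\Psi$ into the identity for $p$ in Eq. (9), insert $f=\partial_q\Psi$ into the identity for $q$, and subtract. The terms with $p'q'$ cancel. After an integration by parts, the terms with $J$ combine into $\int J[\Psi(p,q)]'=0$. What remains is

$$\int a\big(p'^2\,\partial_p^2\Psi-q'^2\,\partial_q^2\Psi\big)=\nu\big[\partial_p\Psi-\partial_q\Psi\big]_{(0,0)}^{(1,1)}. \tag{13}$$

The choice $\Psi=PQ$ shows that $\int aQp'^2=I$. For any continuous $\rho=\Phi''$, the choices $\Psi=\Phi(p)$ and $\Psi=q\,\Phi(p)$ give

$$\int a\rho(p)\,p'^2=\nu\int_0^1\rho(s)\,ds,\qquad\int a\rho(p)\,q\,p'^2=\nu\int_0^1s\rho(s)\,ds.$$

Thus $q-p$ integrates to zero against $ap'^2$ times any continuous function of $p$. Since $Q\le P+(1-2p)(q-p)$, we obtain for all $\rho\ge0$

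$$\int a\rho(p)\,Q\,p'^2\le\nu\int_0^1\rho(s)\,s(1-s)\,ds. \tag{14}$$

By Eq. (14), the distribution of $p$ under the measure $aQp'^2dz$ has a density $\nu\theta_1(s)s(1-s)$ with $0\le\theta_1\le1$. Exchanging $p$ and $q$ in the argument, the distribution of $q$ under $aPq'^2dz$ has a density $\nu\theta_2(s)s(1-s)$ with $0\le\theta_2\le1$. Put $\theta=(\theta_1+\theta_2)/2$ and $m=\int_0^1\theta\,ds\le1$.

On every edge that contributes to $G$, both committors are strictly monotone, so $P,Q>0$ in its interior. There we have

$$2|p'q'|\le\frac QP\,p'^2+\frac PQ\,q'^2,$$

and integration gives $|G|\le\nu m$.

On the other hand, $I=\nu\int_0^1\theta(s)s(1-s)\,ds$. At fixed $m$, this is smallest when $\theta$ equals 1 within $m/2$ of the two end points and 0 elsewhere. Hence

$$I\ge2\nu\int_0^{m/2}s(1-s)\,ds=\nu\Big(\frac{m^2}4-\frac{m^3}{12}\Big)\ge\frac{\nu m^2}6.$$

The two estimates prove Eq. (12).

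(iv) Combining Eqs. (10)–(12) and using Cauchy–Schwarz once more,

$$\nu^2\le\big(\sqrt{6\nu I}+\sqrt{\sigma K}\big)^2\le(6\nu+\sigma)(I+K)=(6\nu+\sigma)\frac{\nu F}2.$$

This is Eq. (5).

*Both constants are optimal.—* Consider a ring of $2\ell$ sites with hopping rates $k_\pm$, and let $A$ and $B$ be opposite sites. Each waiting time is the exit time $T$ from $(-\ell,\ell)$ of a walk $S_t$ started at 0.

For $k_\pm=1/2$, the gambler's-ruin moments are $\langle T\rangle=\ell^2$ and ${\rm Var}\,T=(2\ell^4+\ell^2)/3$. Thus $\sigma=0$ and $F=1/3+1/(6\ell^2)$.

For $k_+>k_-$, put $\beta=\ell\ln(k_+/k_-)$. Reflecting a path that exits at $\ell$ preserves its duration and multiplies its probability by $e^{-\beta}$. Hence $S_T$ is independent of $T$, and $\langle S_T\rangle=\ell\tanh(\beta/2)$. Wald's identities then read

$$\begin{aligned}(k_+-k_-)\langle T\rangle&=\ell\tanh(\beta/2),\\ {\rm Var}\,S_T+(k_+-k_-)^2\,{\rm Var}\,T&=(k_++k_-)\langle T\rangle.\end{aligned}$$

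With $\sigma=(k_+-k_-)\beta/\ell$, they give

$$\frac\sigma\nu=2\beta\tanh\frac\beta2,\qquad\frac{F\sigma}\nu\le\frac\beta\ell\coth\frac\beta{2\ell}.$$

For $\ell=\beta^2\to\infty$, the first quantity diverges and the upper bound on the second tends to 2. The ratio of the two sides of Eq. (5) therefore tends to 1. Yet the record is a time-symmetric alternating renewal process, and both terms in Eq. (2) vanish.

If $\sigma\ge\nu(c_1/F-c_2)$ holds for all networks, the driven rings force $c_1\le2$ and the undriven rings force $c_2\ge3c_1$. Equation (5) attains both limits.

*The original estimator can succeed.—* Ref. [1] asks whether any model coarse-grains to a *first-order* semi-Markov process for which Eq. (2) correctly detects broken detailed balance. It also notes that no first-order example with $\dot S_{\rm WTD}\ne0$ and without kinetic hysteresis was known to its authors. A four-state ring settles both points.

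Let states 1 and 3 each jump to $h_1$ and to $h_2$ at rate $1/2$. For $1/2<\lambda<1$ and $0<\epsilon<1$, set

$$k_{h_13}=\lambda,\quad k_{h_11}=1-\lambda,\quad k_{h_21}=\epsilon\lambda,\quad k_{h_23}=\epsilon(1-\lambda).$$

Now *lump* $h_1$ and $h_2$ into one observed state 2. Lumping commutes with time reversal, so there is no hysteresis. Each entry into 2 selects $h_1$ or $h_2$ with probability $1/2$, independently of the past. The lumped process is therefore first-order semi-Markov on the chain $1\leftrightarrow2\leftrightarrow3$, which carries no current. Its waiting times in state 2 have densities

$$\begin{aligned}\psi_{23}(t)&=\lambda e^{-t}+(1-\lambda)\epsilon e^{-\epsilon t},\\ \psi_{21}(t)&=(1-\lambda)e^{-t}+\lambda\epsilon e^{-\epsilon t}.\end{aligned}$$

Let $R$ be the frequency of visits to 2. The ring carries the current $R(2\lambda-1)/4$ at affinity $2\ln[\lambda/(1-\lambda)]$, so

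$$\begin{aligned}\sigma&=\frac R2(2\lambda-1)\ln\frac\lambda{1-\lambda},\\ \dot S_{\rm WTD}&=\frac R4\big(D_{\rm KL}[\psi_{23}|\psi_{21}]+D_{\rm KL}[\psi_{21}|\psi_{23}]\big).\end{aligned} \tag{15}$$

By data processing, each divergence is at most that between the mixture weights, which is $(2\lambda-1)\ln[\lambda/(1-\lambda)]$. Applying data processing to the event $t<\epsilon^{-1/2}$ shows that this value is approached as $\epsilon\to0$. Hence $0<\dot S_{\rm WTD}\le\sigma$, and $\dot S_{\rm WTD}/\sigma\to1$ at any fixed driving strength.

*An exact test is NP-hard.—* We return to records of last-visited single states. Ref. [1] shows that one particular criterion fails. We now show that, unless P = NP, no polynomial-time criterion decides whether given waiting-time statistics can come from a network obeying detailed balance.

Let $M$ be a symmetric matrix of size at least 2 with positive rational entries. Write $d_i=\sum_jM_{ij}$ and $\mathsf D={\rm diag}(d_i)$. With a hat denoting the Laplace transform, consider

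$$\phi_{ij}\hat\psi_{ij}(s)=\frac{M_{ij}}{d_i(1+s)^2-M_{ii}},\qquad i\ne j. \tag{16}$$

Here $\dot S_{\rm aff}=\dot S_{\rm WTD}=\dot S_{\rm loop}=0$. We claim that Eq. (16) always has a realization, and that it has one obeying detailed balance *if and only if $M$ is completely positive*. The latter means that $M=\sum_hc_hc_h^{\top}$ for finitely many non-zero vectors $c_h$ with non-negative entries.

Suppose that $M=UV$ with $U\ge0$ and $V$ row-stochastic. Introduce hidden states $h$ with $k_{ih}=U_{ih}/d_i$ and $k_{hj}=V_{hj}$. All exit rates equal 1, and two jumps lead from $i$ to $j$ with probability $M_{ij}/d_i$. Summing over returns to $i$ gives Eq. (16). A factorization with strictly positive entries always exists: take $V>0$ close to the identity and $U=MV^{-1}$.

If $M$ is completely positive, put $|c_h|=\sum_ic_{hi}$ and take $U_{ih}=|c_h|c_{hi}$ and $V_{hj}=c_{hj}/|c_h|$. Detailed balance then holds with stationary weights $d_i$ and $|c_h|^2$.

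Conversely, suppose that some finite network obeying detailed balance realizes Eq. (16). Let $\mathcal L_0$ be the block of its generator on the hidden states, and define

$$\begin{aligned}H_{ij}(t)&=\sum_{h,h'}w_{ih}\,(e^{t\mathcal L_0})_{hh'}\,k_{h'j},\\ \Lambda_{ij}(s)&=\delta_{ij}\pi_i(s+k_i)-w_{ij}-\hat H_{ij}(s),\end{aligned}$$

with $w_{ii}=0$. Detailed balance gives $H_{ij}(t)=\sum_h\pi_h\zeta_{hi}\zeta_{hj}$, where $\zeta_{hj}=\sum_{h'}(e^{t\mathcal L_0/2})_{hh'}k_{h'j}\ge0$. Thus $H(t)$ is completely positive and $\Lambda$ is symmetric.

Summing over returns gives $\phi_{ij}\hat\psi_{ij}=-\Lambda_{ij}/\Lambda_{ii}$. By Eq. (16), each row of $\Lambda$ is proportional to the same row of $(1+s)^2\mathsf D-M$. Symmetry and $M_{ij}>0$ force the proportionality factors to agree, so

$$\Lambda(s)=\chi(s)\big[(1+s)^2\mathsf D-M\big],\qquad\chi(s)=\frac{w_{12}+\hat H_{12}(s)}{M_{12}}. \tag{17}$$

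Since $\Lambda_{ii}\sim\pi_is$ for large $s$, we have $w_{12}=0$ and $H_{12}(0)>0$. The matrix $e^{t\mathcal L_0}$ is non-negative with positive diagonal. Hence $y(t)=e^tH_{12}(t)/M_{12}$ is positive for all $t\ge0$, and $\chi(s)=\hat y(s+1)$. Discarding the polynomial parts of Eq. (17) and inverting the transform yields

$$e^tH(t)=y(t)M-y''(t)\mathsf D.$$

So $M-(y''/y)\mathsf D$ is completely positive for every $t$.

For each $\kappa>0$ there is a time at which $y''/y>-\kappa$. Otherwise $y$ would be positive and concave on a half-line, hence non-decreasing, and $y''\le-\kappa y(0)$ would then make it negative. Adding a non-negative diagonal matrix shows that $M+\kappa\mathsf D$ is completely positive. The completely positive cone is closed, so letting $\kappa\to0$ proves the claim.

Dickinson and Gijben [8] proved that weak membership in this cone is NP-hard. Given a rational symmetric $M$ and $\delta>0$, one must correctly assert either that $M$ lies within $\delta$ of the cone, or that the $\delta$-ball around $M$ is not contained in it. If $M$ has a non-positive entry, the second assertion is true. For every other $M$, an exact test of detailed balance applied to Eq. (16) supplies a correct assertion. Such a test is therefore NP-hard.

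*Earlier views on waiting times and dissipation.—* Wang and Qian [9] first separated detailed balance from the reversibility of a semi-Markov process. Comparing forward and backward cycle times goes back to the generalized Haldane relation [9,10], and asymmetric transition-path times are a known signature of driving [11]. Existing time-resolved bounds [6,12] use events whose time reverses are also observable. Equation (3) needs only first arrivals, whose reverses are the unseen last departures. Estimators based on the sequence of milestones [13] tolerate hysteresis, but that sequence is reversible in our examples saturating Eqs. (3) and (5).

The closest relatives of Eq. (5) are the uncertainty relations for currents [14] and for counts of microscopic jumps [15], and the sojourn-time bounds of Skinner and Dunkel [16] and Aznagulov [17]. All of them concern observations that are local in time. The last two would misreport the undriven ring above as dissipative if applied to its record, since its waiting times have a smaller relative variance than any mixture of exponentials. NP-hardness is known for the different task of recovering a generator from snapshots [18].

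*Crucial elements and limits of the bounds.—* Equation (3) works because a loop and its reverse share their dwell times. It requires single-state milestones and a cycle through at least three of them. Equation (5) rests on Eq. (13), from which the hidden currents cancel. It allows arbitrary milestones, but is informative only for $F<1/3$. Although its constants are optimal, the least value of $\sigma/\nu$ at each intermediate $F$ remains open. Neither bound detects every driven network. The hardness result concerns exact data and a growing number of observed states, and does not exclude useful approximate tests.

*Conclusion.—* Kinetic hysteresis invalidates the estimator of Ref. [2] for records of last-visited states, as Ref. [1] showed. The waiting times in such records still bound the dissipation through Eqs. (3) and (5). Both bounds hold for arbitrary finite hidden networks, never report dissipation at equilibrium, and can be asymptotically exact without any observable current.

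---

[1] D. Hartich and A. Godec, Comment on "Inferring broken detailed balance in the absence of observable currents", arXiv:2112.08978.

[2] I. A. Martínez, G. Bisker, J. M. Horowitz, and J. M. R. Parrondo, Nat. Commun. **10**, 3542 (2019).

[3] D. Hartich and A. Godec, Phys. Rev. X **11**, 041047 (2021).

[4] G. Bisker, I. A. Martínez, J. M. Horowitz, and J. M. R. Parrondo, Nat. Commun. **15**, 8679 (2024); arXiv:2202.02064.

[5] T. Schwarz, D. Hartich, and A. Godec, arXiv:2606.17033.

[6] J. van der Meer, J. Degünther, and U. Seifert, Phys. Rev. Lett. **130**, 257101 (2023).

[7] P. Metzner, C. Schütte, and E. Vanden-Eijnden, Multiscale Model. Simul. **7**, 1192 (2009).

[8] P. J. C. Dickinson and L. Gijben, Comput. Optim. Appl. **57**, 403 (2014).

[9] H. Wang and H. Qian, J. Math. Phys. **48**, 013303 (2007).

[10] H. Qian and X. S. Xie, Phys. Rev. E **74**, 010902(R) (2006).

[11] A. M. Berezhkovskii and D. E. Makarov, J. Chem. Phys. **151**, 065102 (2019).

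[12] J. van der Meer, B. Ertel, and U. Seifert, Phys. Rev. X **12**, 031025 (2022); P. E. Harunari, A. Dutta, M. Polettini, and É. Roldán, Phys. Rev. X **12**, 041026 (2022).

[13] K. Blom, K. Song, E. Vouga, A. Godec, and D. E. Makarov, Proc. Natl. Acad. Sci. USA **121**, e2318333121 (2024).

[14] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015); T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. **116**, 120601 (2016).

[15] P. Pietzonka and F. Coghi, Phys. Rev. E **109**, 064128 (2024).

[16] D. J. Skinner and J. Dunkel, Phys. Rev. Lett. **127**, 198101 (2021).

[17] M. Aznagulov, arXiv:2609.14623.

[18] T. S. Cubitt, J. Eisert, and M. M. Wolf, Phys. Rev. Lett. **108**, 120503 (2012).
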